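\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\RL}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\oh}{\mathrm{o}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\Cone}{\mathcal{C}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\Ric}{\mathrm{Ric}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{The minimum-hair attractor of homogeneous cosmologies\\ with exponential couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let an expanding, spatially homogeneous universe contain any number of scalar fields, coupled exponentially to positive potentials, form fields and fluids. Its hair $h$ is defined as a measure of how far the matter is from a cosmological constant, and the least hair $h^*$ allowed by the conserved fluxes is computed from a Lorentzian quadratic programme. If the minimising state is accelerating, we show that every spatially flat solution converges to it. This proves a precise form of the cosmic minimum-hair conjecture of Yamamoto, Watanabe and Soda. For isotropic matter no acceleration is needed, and we find the late-time expansion rate of axion--scalar cosmologies with arbitrary couplings. Finally, if the slopes of the potential are below the sharp value $\sqrt2$, every solution of Bianchi type I--VIII loses its curvature and approaches one of finitely many minimum-hair geometries, whatever its gauge couplings and initial data.
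\end{abstract}

\section{Introduction}

Exponential potentials and couplings are produced by supergravity and by Kaluza--Klein reduction, and they underlie many models of inflation and dark energy. We study the action
\begin{equation}\label{action}
\int\Big(\frac12\,\mathrm{Scal}-\frac12|\nabla\phi|^2-\frac12\sum_a\e^{-\lambda_a\cdot\phi}|F_a|^2\Big)\dd\mathrm{vol}
\end{equation}
in $n+1$ dimensions, possibly with perfect fluids added. Here $\phi$ takes values in $\RL^d$ and the $F_a$ are finitely many abelian field strengths of any degrees. Those of degree zero are constants and make up a potential $V(\phi)$. The problem is to describe the future of an expanding homogeneous solution with arbitrary initial data.

The classical answers are no-hair theorems. Wald \cite{Wald} proved that a positive cosmological constant isotropises every expanding Bianchi model other than type IX, and Kitada and Maeda \cite{KM} treated $V\propto\e^{-\lambda\phi}$ with $\lambda^2<2$. These conclusions fail once a Maxwell field is coupled to $\phi$, since there are then stable anisotropic inflationary solutions \cite{WKS,KSW}. Yamamoto, Watanabe and Soda \cite{YWS} studied \eqref{action} with several Maxwell fields on a non-diagonal Bianchi I spacetime. They proposed a replacement, the \emph{cosmic minimum-hair conjecture}: an inflating universe arranges its fields so as to leave the least possible anisotropy. In particular, three or more generic fields with equal couplings should produce an isotropic limit; see also \cite[Section 4.4.2]{MSS}. Their evidence was linear stability for equal couplings and simulation for unequal ones, and later studies such as \cite{IS,Multi} also rely on linearisation and numerics. Spatial curvature was considered by Hervik, Mota and Thorsrud \cite{HMT}, for one Maxwell field in axisymmetric models. They found local stability, a region in which the share of potential energy increases, and numerical convergence.

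A second line of work concerns isotropic universes with many scalars. Shiu, Tonioni and Tran \cite{STT1,STT2} showed that the attractor of a positive multi-exponential potential is governed by the point of the convex hull of the $\lambda_a$ nearest to the origin. In \cite{STT2} they added axions with exponential kinetic couplings. They obtained the limit in certain regimes, notably when the couplings are anti-aligned and the axions die out, and bounds on the expansion rate in some others. The attractor for general couplings was left open.

We treat both problems through the Lorentzian geometry of the space of expansion rates. Diagonal models are Toda-like systems in this space \cite{IM}. For such systems Uggla \cite[Chapter 10]{WE} and Heinzle and Uggla \cite{HU} associate monotone functions with suitable timelike vectors, and our Lyapunov function is modelled on theirs. With several form fields there is in general no frame in which the solution stays diagonal. We choose the timelike vector, and a moving frame, by a Lorentzian version of Kempf's optimal flag \cite{Kempf}.

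Section \ref{S:red} defines the hair and Section \ref{S:min} finds its minimum. Our first main result, Theorem \ref{T:flat}, shows that flat solutions converge to this minimum. The conjecture was stated in \cite{YWS} in words, so its quantitative formulation is ours; it contains the global isotropisation predicted there, and gives the limit for unequal couplings. The axion problem is solved in Corollary \ref{C:iso}. Our second main result, Theorem \ref{T:curved}, extends the theorems of Wald and of Kitada and Maeda for types I--VIII to arbitrary exponential gauge couplings.

\section{Reducing the field equations}\label{S:red}

We begin with flat slices (Bianchi type I) and $n\ge2$. Write the metric as $-\mathrm{d}t^2+|L(t)\dd x|^2$, where $L(0)=I$ and $K=\dot LL^{-1}$ is symmetric. Put $\theta=\tr K$, $H=\theta/n$ and $\epsilon=-\dot H/H^2$. We always assume $\theta(0)>0$. The expansion is accelerating when $\epsilon<1$.

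The matter is divided into \emph{species}, each with a degree $r_a\in[0,n]$ and a coupling $\lambda_a\in\RL^d$. The equations of a homogeneous $r$-form $F$ with coupling $\lambda$ say that the spatial parts of $F$ and of $\e^{-\lambda\cdot\phi}{*F}$ are constant. These two fluxes count as separate species, with degree and coupling $(r,\lambda)$ and $(n+1-r,-\lambda)$. A flux is described by $y_a\in\bigwedge^{r_a}\RL^n$, its orthonormal components multiplied by $\e^{-\lambda_a\cdot\phi/2}$. Its energy density is $\rho_a=|y_a|^2/2$.

We also allow non-tilted fluids with density $\rho_a=y_a^2/2\propto\e^{-\lambda_a\cdot\phi}(\det L)^{-2r_a/n}$, where $y_a\in\RL$. Such a fluid has pressure $(2r_a/n-1)\rho_a$ and exerts the force $\lambda_a\rho_a$ on $\phi$. Fluids, potentials ($r_a=0$) and homogeneous axions ($r_a=n$) are called \emph{isotropic}. We collect the species in $y=(y_a)$ and assume $y\ne0$.

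\begin{rem}[On notation]
The Euclidean norm and inner product are $|\cdot|$ and $(\cdot,\cdot)$, a \emph{frame} is an orthonormal basis of $\RL^n$, and a \emph{rotation} is an element of $\mathrm O(n)$. Let $\pp$ be the space of pairs $p=(K,\psi)$ with $K$ symmetric and $\psi\in\RL^d$. Matrix terms such as trace, diagonal and commuting refer to the first component. The form
\[
\ip{p}{\tilde p}=\tr K\tr\tilde K-\tr(K\tilde K)-\psi\cdot\tilde\psi
\]
is Lorentzian, with future cone $\Cone=\{p:\ip pp>0,\ \tr p>0\}$. On $\overline\Cone$ we write $\|p\|=\ip pp^{1/2}$. We often use the reverse Cauchy--Schwarz inequality $\ip p{\tilde p}\ge\|p\|\|\tilde p\|$, which on $\Cone$ is strict unless the vectors are proportional. \hfill$\diamond$
\end{rem}

An element $g=(L,\phi)$ of the group $G=\mathrm{GL}(n)\times\RL^d$ acts on forms and on fluids by
\[
(g\cdot y)_a=\e^{-\lambda_a\cdot\phi/2}\,|\det L|\,{\textstyle\bigwedge^{r_a}}(L^{-\top})\,y_a
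\qquad\text{and}\qquad
(g\cdot y)_a=\e^{-\lambda_a\cdot\phi/2}\,|\det L|^{1-r_a/n}y_a\,.
\]
Let $B$ be the derivative of this action at the identity. Rotations act isometrically, and $B(p)$ is symmetric for $p\in\pp$. For a form species define the symmetric matrix $M_a$ by $\tr(M_aK)=(Ky_a,y_a)/|y_a|^2$, with $K$ acting as a derivation. For a fluid put $M_a=(r_a/n)I$. In both cases $0\le M_a\le I$ and $\tr M_a=r_a$. Set
\begin{equation}\label{udef}
u(y)=\sum_a\frac{|y_a|^2}{|y|^2}\Big(M_a-\frac{r_a-1}{n-1}I,\ \frac{\lambda_a}2\Big)\in\pp\,.
\end{equation}
The $a$th pair has trace $(n-r_a)/(n-1)$, and its product with $p=(K,\psi)$ is $\tr K-\tr(M_aK)-\lambda_a\cdot\psi/2$. Hence
\begin{equation}\label{moment}
0\le\tr u(y)\le\frac n{n-1}\,,\qquad (B(p)y,y)=|y|^2\ip{u(y)}p\,.
\end{equation}

\begin{prop}\label{P:eq}
With $p=(K,\dot\phi)$ we have
\begin{equation}\label{eqs}
\dot p=-\theta p+|y|^2u(y)\,,\qquad \dot y=B(p)y-\theta y\,,\qquad \ip pp=|y|^2\,.
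\end{equation}
The solution exists for all $t\ge0$, and $\tau=\log\det L\to\infty$. As functions of $\tau$, the variables $x=p/\theta$ and $\eta=y/\theta$ satisfy
\begin{equation}\label{norm}
x'=|\eta|^2\big(u-(\tr u)\,x\big)\,,\qquad \eta'=B(x)\eta-|\eta|^2(\tr u)\,\eta\,,\qquad u=u(\eta)\,.
\end{equation}
This is a polynomial system on the compact set $\{\tr x=1,\ |x|^2+|\eta|^2=1\}$, and $\epsilon=n(1-|\eta|^2\tr u)$.
\end{prop}

\begin{proof}
Species $a$ has spatial stress $|y_a|^2(M_a-\frac12I)$. By Einstein's equations it contributes $|y_a|^2(M_a-\frac{r_a-1}{n-1}I)$ to the spatial block $\dot K+\theta K$ of the spacetime Ricci tensor, to which $\dot\phi$ contributes nothing. Together with $\ddot\phi+\theta\dot\phi=\sum_a\lambda_a\rho_a$ this gives the first equation. The second is flux conservation, $y(t)=g(t)\cdot y(0)/\det L(t)$ with $g(t)=(L(t),\phi(t)-\phi(0))$. The third is the Hamiltonian constraint. (The momentum constraint only restricts the fluxes, and we do not use it.)

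As $y$ solves a linear equation it never vanishes, so $\theta^2=|p|^2+|y|^2>0$. Division by $\theta$ gives \eqref{norm} and the formula for $\epsilon$. Since $|\eta|^2=\ip xx\le(n-1)/n$, we have $0\le\epsilon\le n$, that is, $-\theta^2\le\dot\theta\le0$. So the solution is bounded and $\int_0^\infty\theta\dd t=\infty$.
\end{proof}

Let $\rho$, $P$ and $\pi$ be the total density, mean pressure and trace-free stress of the species. We define the \emph{hair} of $y$ by
\begin{equation}\label{hair}
h(y)=1-\frac{n-1}n\ip{u(y)}{u(y)}
=1-\Big(\frac{\rho-P}{2\rho}\Big)^2+\frac{n-1}n\cdot\frac{|\pi|^2+|\sum_a\lambda_a\rho_a|^2}{4\rho^2}\,.
\end{equation}
It is nonnegative. It vanishes exactly when $P=-\rho$, the stress is isotropic and there is no force on $\phi$, as for a cosmological constant.

A \emph{rearrangement} of $y$ is a nonzero vector $(c_a(g\cdot y)_a)$ with $g\in G$ and all $c_a\ge0$. In other words, we keep the fluxes but choose the spatial metric and the shares of energy $\rho_a/\rho$ freely.

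\section{Minimising the hair}\label{S:min}

The constructions in this section adapt those of Kempf, Kirwan and Ness \cite{Kempf,KN,Kirwan,Ness} to a Lorentzian form and real weights. We give the proofs in full.

Fix a frame. The operators $B(p)$ with $p$ diagonal are all diagonal in the induced basis of the matter space. The eigenvalue on the $j$th basis vector is $\ip{u_j}p$, where the \emph{weight} $u_j$ is the value of $u$ on that vector. The weights are diagonal. Let $y_j$ be the coordinates of $y$, and let $\Pi(y)$ be the convex hull of $\{u_j:y_j\ne0\}$. By \eqref{moment},
\begin{equation}\label{diagpart}
\text{the diagonal part of $u(y)$ equals }\ \sum_j\frac{y_j^2}{|y|^2}\,u_j\in\Pi(y)\,.
\end{equation}
The \emph{value} of the frame is $\max\{\|v\|:v\in\Pi(y)\cap\Cone\}$, or $0$ if this set is empty. Finding it is a quadratic programme. Let $\kappa(y)$ be the least value over all frames. There are only finitely many possible polytopes, so $\kappa$ takes finitely many values. For $e\in\pp$ we also put
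\[
\mu_y(e)=\lim_{t\to\infty}t^{-1}\log|\e^{tB(e)}y|\,,
\]
which equals $\max_{v\in\Pi(y)}\ip ve$ in any frame that diagonalises $e$.

\begin{prop}\label{P:q}
\begin{enumerate}
\item[(a)] The function $\kappa$ is lower semicontinuous and $G$-invariant.
\item[(b)] If $\kappa=\kappa(y)>0$, there is a unique $q=q(y)\in\Cone$ with $\|q\|=\kappa$ and $\mu_y(q)\le\kappa^2$. In every frame that diagonalises it, $q$ is the maximiser of $\|v\|$ over $\Pi(y)\cap\Cone$. In particular $\mu_y(q)=\kappa^2$, and up to rotation there are finitely many possibilities for $q$.
\item[(c)] Every rearrangement $\tilde y$ of $y$ has $h(\tilde y)\ge h^*$, where $h^*=1-\frac{n-1}n\kappa(y)^2$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Let $y^{(i)}\to y$, and pass to a subsequence along which minimising frames converge. A coordinate of $y$ that is nonzero in the limit frame is eventually nonzero for $y^{(i)}$ in its own frame. So $\kappa(y^{(i)})\ge\kappa(y)$ eventually, which gives semicontinuity.

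Next we show that
\begin{equation}\label{dual}
\kappa(y)=\max\big(0,\ \inf\{\mu_y(e):e\in\Cone,\ \|e\|=1\}\big)\,.
\end{equation}
In a frame that diagonalises $e$, each $v\in\Pi(y)\cap\Cone$ has $\|v\|\le\ip ve\le\mu_y(e)$, which gives `$\le$'. Conversely, let $b>\kappa(y)$ and take a minimising frame. The closed convex set of diagonal $v\in\Cone$ with $\|v\|\ge b$ misses $\Pi(y)$. So there is a diagonal $e$ for which $\mu_y(e)$ is strictly below the infimum of $\ip ve$ on that set. This infimum is finite only if $e\in\overline\Cone$, and then it equals $b\|e\|$. A small diagonal perturbation puts $e$ in $\Cone$ and keeps $\mu_y(e)<b\|e\|$. This proves \eqref{dual}.

An element $e\in\pp$ defines a filtration of $\RL^n$ by the sums of its eigenspaces with eigenvalue at most $b$, for $b\in\RL$. For $g=(L,\phi)$, let $e^g$ have the same eigenvalues and scalar part as $e$, with the filtration moved by $L$. Let $G_e=\{g:e^g=e\}$. If $e$ is diagonal with decreasing entries, then $G_e$ consists of the $g$ whose matrix is block lower triangular. For such $g$,
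\begin{equation}\label{contract}
\exp(te)\,g\exp(-te)\to g^\circ\quad\text{as }t\to\infty\,,
\end{equation}
where $g^\circ\in G$ is the block diagonal part of $g$. Thus $\mu_{g\cdot y}(e)=\mu_y(e)$ on $G_e$. Since $G=\mathrm O(n)\,G_e$, we get $\mu_{g\cdot y}(e^g)=\mu_y(e)$ for all $g$. As $\|e^g\|=\|e\|$, invariance follows from \eqref{dual}.

(b) Let $q$ be a maximiser in a minimising frame. The first order condition is $\ip{v-q}q\le0$ for $v\in\Pi(y)$, so $q$ has the two properties. Now take any $q$ with these properties and any frame that diagonalises it. A maximiser $v$ in this frame satisfies
\[
\kappa^2\le\|v\|\|q\|\le\ip vq\le\kappa^2\,,
\]
so $v=q$. Finally, suppose that $q_1$ and $q_2$ both have the properties. Two filtrations have a common adapted basis, so $q_1^g$ and $q_2^g$ are diagonal in the same frame for some $g$. Both have the properties for $g\cdot y$, so they are equal, and $q_1=q_2$.

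(c) In each frame $\Pi(\tilde y)\subset\Pi(g\cdot y)$, so $\kappa(\tilde y)\le\kappa(y)$. Removing the off-diagonal entries of $u=u(\tilde y)$ cannot decrease $\ip uu$. Hence \eqref{diagpart} in a minimising frame, with $\tr u\ge0$, gives $\ip uu\le\kappa(\tilde y)^2$.
\end{proof}

Suppose that $\kappa>0$ and write $q=(Q,\chi)$. By \eqref{moment} and part (b),
\begin{equation}\label{face}
\ip q{u(y)}\le\kappa^2\,.
\end{equation}
Let $y^\circ$ be the component of $y$ in the eigenspace of $B(q)$ with eigenvalue $\kappa^2$, and define
\[
c(y)=\inf\big\{\e^{-\ip qz}\,|\e^{B(z)}y^\circ|:\ z\in\pp\text{ commutes with }q\big\}\,.
\]
This function is rotation invariant and homogeneous of degree one, and $c(y)\le|y^\circ|\le|y|$. For $g=(L,\phi)\in G_q$ put
\[
\ell(g)=\sum_b(\tr Q-q_b)\log|\det L_b|-\chi\cdot\phi\,,
\]
where the $q_b$ are the distinct eigenvalues of $Q$ and the $L_b$ are the diagonal blocks of $L$. Then $\ell$ is a homomorphism with derivative $\xi\mapsto\ip q{\sym\xi}$, where $\sym$ symmetrises the matrix part.

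\begin{prop}\label{P:c}
\begin{enumerate}
\item[(a)] We have $c(y)>0$. If $g\in G_q$, then $q(g\cdot y)=q$ and $c(g\cdot y)=\e^{\ell(g)}c(y)$.
\item[(b)] Along any sequence of vectors $y$ with $\kappa(y)>0$, we have $c(y)/|y|\to1$ if and only if $u(y)-q(y)\to0$.
\end{enumerate}
\end{prop}

\begin{proof}
For $g\in G_q$, \eqref{contract} gives $q(g\cdot y)=q$ and $(g\cdot y)^\circ=g^\circ\cdot y^\circ$. By polar decomposition, $c(y)$ is the infimum of $\e^{-\ell(g)}|g\cdot y^\circ|$ over the group of block diagonal $g$. The transformation rule follows.

Let $z$ commute with $q$. Take a frame that diagonalises both, and put $w_j=y_j^2/|y|^2$. Suppose that $\omega$ is a probability vector with $\sum_j\omega_ju_j=q$ whose support lies in that of $w$. On this support $\ip{u_j}q\le\kappa^2$, while the $\omega$-average of $\ip{u_j}q$ is $\kappa^2$. So $\omega$ is carried by coordinates of $y^\circ$, and Jensen's inequality gives
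\begin{equation}\label{jensen}
\frac{\e^{-2\ip qz}|\e^{B(z)}y^\circ|^2}{|y|^2}\ \ge\ \sum_{j:\,\omega_j>0}w_j\,\e^{2\ip{u_j-q}z}\ \ge\ \min_{j:\,\omega_j>0}\frac{w_j}{\omega_j}\,.
\end{equation}
Now take any sequence of pairs $(y,z)$. Along a subsequence the frames converge, the diagonal form of $q$ is constant, and $w\to\overline w$.

If $y$ is fixed, then Proposition \ref{P:q}(b) in the limit frame supplies an $\omega$ supported within the support of $\overline w$. This $\omega$ is eventually admissible in \eqref{jensen}, and the right side has a positive limit. Hence $c(y)>0$. If instead $u(y)-q(y)\to0$, then $\omega=\overline w$ is eventually admissible by \eqref{diagpart}, and the right side tends to $1$. Hence $c(y)/|y|\to1$.

For the converse, take $\xi$ in the Lie algebra of $G_q$ and put $f(t)=\log|\e^{tB(\xi)}y|-t\ip q{\sym\xi}$. Then $f\ge\log c(y)$ by (a). Also $f'(0)=\ip{u(y)-q}{\sym\xi}$ and $|f''|\le C|\xi|^2$, where $C$ depends only on the species. Every $z\in\pp$ equals $\sym\xi$ for a lower triangular $\xi$ with $|\xi|\le\sqrt2|z|$. Taylor's formula now gives $|u(y)-q|^2\le C'\log(|y|/c(y))$.
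\end{proof}

\section{Asymptotic behaviour of the flat models}\label{S:flat}

In this section $\kappa$, $q$ and $h^*$ belong to the initial fluxes $y(0)$. When $\kappa>0$, put
\[
\epsilon^*=n\Big(1-\frac{\kappa^2}{\tr q}\Big)\,,
\]
and let $\Delta$ be the difference between the largest and smallest eigenvalues of $Q$. Our theorem needs $\Delta<\kappa^2$, so we first show that this is automatic in the cases of interest.

\begin{prop}\label{P:gap}
Let $\kappa>0$. Then $\Delta<\kappa^2$ if all species are isotropic, or if $n\ge3$ and $\epsilon^*<1$.

Moreover, suppose that the convex hull of the couplings in $V$ contains a point of length $\lambda$ with $\lambda^2<4/(n-1)$. Then, whatever the other species, $\kappa>1$ and $\epsilon^*\le(n-1)\lambda^2/4<1$.
\end{prop}

\begin{proof}
For isotropic species $Q$ is a multiple of $I$, so $\Delta=0$. In general put $b=\tr q\le n/(n-1)$ and $\delta=\kappa^2/b$. Then $\Delta^2\le2|Q-(b/n)I|^2\le2(\frac{n-1}nb^2-\kappa^2)$. If $\epsilon^*<1$ then $\delta>(n-1)/n$, and so
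\[
\frac{\Delta^2}{\kappa^4}\le\frac2{\delta^2}\Big(\frac{n-1}n-\frac\delta b\Big)\le\frac{2(n-1)(1-\delta)}{n\delta^2}<\frac2{n-1}\le1\,.
\]
For the last claim, $\Pi(y)$ contains in every frame a point $(I/(n-1),\chi)$ with $|\chi|=\lambda/2$. So $\kappa^2\ge n/(n-1)-\lambda^2/4>1$, and $\epsilon^*\le n-(n-1)\kappa^2\le(n-1)\lambda^2/4$.
\end{proof}

\begin{thm}\label{T:flat}
Suppose that $\kappa>0$ and $\Delta<\kappa^2$. Then, in a suitably rotating frame, $(x,\eta)$ converges to an equilibrium $(q/\tr q,\eta^\infty)$ of \eqref{norm} with $u(\eta^\infty)=q$. Moreover:
\begin{enumerate}
\item[(i)] $\epsilon\to\epsilon^*$, and if $\epsilon^*>0$ then $t\,(K,\dot\phi)\to q/(\tr q-\kappa^2)$ in this frame;
\item[(ii)] the hair tends to $h^*$, which is its infimum over all rearrangements of $y(0)$;
\item[(iii)] the shares $\rho_a/\rho$ converge, and the anisotropy $|\pi|/\rho$ tends to its infimum over all rearrangements with the limiting shares.
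\end{enumerate}
\end{thm}

\begin{proof}
Consider the rotation invariant function
\begin{equation}\label{lyap}
F(x,\eta)=\log\frac{\ip{q(\eta)}x}{\kappa\,c(\eta)}=\log\frac{\ip{q(\eta)}x}{\kappa\,|\eta|}+\log\frac{|\eta|}{c(\eta)}\,.
\end{equation}
Both terms on the right are nonnegative, the first because $\|x\|=|\eta|$.

Choose the initial frame so that $Q=\diag(q_1,\dots,q_n)$ with $q_1\ge\dots\ge q_n$. By Gram--Schmidt there is a smooth rotation $O(\tau)$, with $O(0)=I$, for which $T=OL$ is lower triangular. We apply $O$ to $(x,\eta)$ and keep the same names. Let $X$ be the matrix part of $x$, and let $J=O'O^\top$. The two equations \eqref{norm} gain the terms $[J,X]$ and $B(J)\eta$. Since $T'T^{-1}=J+X$ is lower triangular, $J_{ij}=-X_{ij}$ for $i<j$. So the system is still polynomial.

In this frame $\eta$ is a positive multiple of $g\cdot\eta(0)$, where $g=(T,\phi-\phi(0))\in G_q$. Put $E=\ip qx>0$. By Proposition \ref{P:c}(a), $q(\eta)=q$ for all time, and
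\[
(\log c(\eta))'=E-|\eta|^2\tr u\,.
\]
The equation for $x$ gives
\[
E'=|\eta|^2\big(\ip qu-E\tr u\big)+2\sum_{i<j}(q_i-q_j)X_{ij}^2\,.
\]
Let $x_\perp=x-Eq/\kappa^2$ and $D=-\ip{x_\perp}{x_\perp}=E^2/\kappa^2-|\eta|^2$. The form is negative definite on $q^\perp$, and the diagonal part of $x_\perp$ lies in $q^\perp$. Hence $D\ge\sum_{i\ne j}X_{ij}^2$, and we arrive at
\begin{equation}\label{decay}
E\,F'\le-|\eta|^2\big(\kappa^2-\ip qu\big)-(\kappa^2-\Delta)\,D\,.
\end{equation}

By \eqref{face} both terms on the right are nonpositive. They are integrable, as $F\ge0$ and $E$ is bounded. They also have bounded derivatives, so they tend to zero. From $D\to0$ and $\tr x=1$ we get $x\to q/\tr q$. It follows that $J\to0$, that $|\eta|\to\kappa/\tr q>0$, and that $\ip qu\to\kappa^2$. Since $x$ converges and $x''$ is bounded, $x'\to0$, so
\[
u-\frac{\tr u}{\tr q}\,q\to0\,.
\]
Taking the product with $q$ shows that $\tr u\to\tr q$. Hence $u\to q$, and $F\to0$ by Proposition \ref{P:c}(b).

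We turn to the convergence of $\eta$. Put $\zeta=\eta/c(\eta)$. Then $1\le|\zeta^\circ|\le|\zeta|\to1$, so $\zeta-\zeta^\circ\to0$. The values $\zeta_1$ and $\zeta_2$ at two times are related by $\zeta_2=\e^{-\ell(g)}g\cdot\zeta_1$ with $g\in G_q$. So, up to a rotation commuting with $Q$, we have $\zeta_2^\circ=\e^Y\zeta_1^\circ$, where $Y=B(z)-\ip qz$ and $z\in\pp$ commutes with $q$. As $Y$ is symmetric and $|\e^{Y/2}\zeta_1^\circ|\ge c(\zeta_1)=1$,
\[
|\e^Y\zeta_1^\circ-\zeta_1^\circ|^2=|\zeta_2^\circ|^2+|\zeta_1^\circ|^2-2|\e^{Y/2}\zeta_1^\circ|^2\le|\zeta_2|^2+|\zeta_1|^2-2\,.
\]
The right side vanishes as both times tend to infinity. So $\eta$ converges after a further rotation commuting with $Q$. The limit satisfies $u(\eta^\infty)=q$ and $B(q)\eta^\infty=\kappa^2\eta^\infty$, and substitution in \eqref{norm} shows that we have an equilibrium.

Part (i) follows from $\epsilon=n(1-|\eta|^2\tr u)$ and $\mathrm d(1/\theta)/\mathrm dt=\epsilon/n$. Part (ii) follows from $u\to q$ and Proposition \ref{P:q}(c), since $y(t)$ is itself a rearrangement. For (iii), note that with the shares fixed, \eqref{hair} is a constant plus a positive multiple of $|\pi|^2/\rho^2$. Replacing the shares of $y(t)$ by their limits changes $u$ by $\oh(1)$, so (iii) follows from (ii).
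\end{proof}

Since the normalised shear $K/\theta-I/n$ has the same limit as $\pi/(2\rho\tr q)$, part (iii) is the minimisation of anisotropy conjectured in \cite{YWS}. Part (ii) explains how the shares are selected. Some restriction on the shares in (iii) is necessary, for giving all the energy to the potential would remove the anisotropy even in the stable anisotropic solution of \cite{KSW}.

For isotropic matter we obtain the limit for all values of the couplings. The next result covers flat Friedmann models, and also open ones, whose curvature enters the equations as a fluid with $r_a=1$ and $\lambda_a=0$.

\begin{cor}\label{C:iso}
Let all species be isotropic. For a probability vector $w$ on the species that are present, put $\beta=\sum_aw_a(1-r_a/n)$ and $\overline\lambda=\sum_aw_a\lambda_a$. Consider the programme
\[
\text{maximise}\quad\frac n{n-1}\beta^2-\frac14|\overline\lambda|^2\,.
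\]
If the maximum is positive, then the maximising pair $(\beta,\overline\lambda)$ is unique, and every expanding solution has
\[
\epsilon\to n(1-\beta)+\frac{(n-1)|\overline\lambda|^2}{4\beta}\,,\qquad\frac{\dot\phi}H\to\frac{(n-1)\overline\lambda}{2\beta}\,.
\]
Otherwise every expanding solution has $\epsilon\to n$.
\end{cor}

\begin{proof}
In every frame, $\Pi(y)$ consists of the points $(\beta I/(n-1),\overline\lambda/2)$. So the first case is Theorem \ref{T:flat}. In the second case $\Pi(y)$ misses $\Cone$, and separation gives a nonzero $e\in\overline\Cone$ with $\ip eu\le0$ at all times. Put $S=\theta\det L$. By \eqref{eqs},
\[
S'/S=1-\epsilon/n\ge0\,,\qquad (S\ip ex)'=S|\eta|^2\ip eu\le0\,.
\]
If $S$ is bounded, then $1-\epsilon/n$ is integrable with bounded derivative, and tends to zero. If $S\to\infty$, then $\ip ex\to0$. No limit point of $x$ can then lie in $\Cone$, so $\eta\to0$ and again $\epsilon\to n$.
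\end{proof}

The axion--scalar models of \cite{STT2} are the case in which every $r_a$ is $0$ or $n$; an axion with kinetic factor $\e^{-\nu\cdot\phi}$ has $\lambda_a=-\nu$.

For the model of \cite{YWS} the minimisation over frames can be done explicitly. Let $n=3$, $d=1$ and $V\propto\e^{-\lambda\phi}$ with $\lambda\ge0$. Let the other species be electric or magnetic Maxwell fluxes, so that $r_a=2$. We regard them as vectors, spanning a space of dimension $m\ge1$. For $i\le m$, let $\lambda_{(i)}$ be the least $b$ such that the fluxes with $\lambda_a\le b$ span at least $i$ dimensions.

\begin{cor}\label{C:vec}
Consider $w_1,w_2,w_3\ge0$ with $w=\sum_iw_i\le1$ and $w_i=0$ for $i>m$, and the programme
\[
\text{maximise}\quad\frac32-2w+w^2-\sum_iw_i^2-\chi^2\,,\qquad 2\chi=\lambda(1-w)+\sum_{i\le m}w_i\lambda_{(i)}\,.
\]
If the maximum is positive, then up to rotation $q=(\diag(\frac12-w_i),\chi)$ at the maximiser. When Theorem \ref{T:flat} applies, in particular when $\lambda^2<2$, the normalised shear tends to zero if and only if either $w=0$, or $m=3$ and $\lambda_{(1)}=\lambda_{(2)}=\lambda_{(3)}$. For $\lambda^2<6$, the case $w=0$ occurs exactly when $\lambda(\lambda-\lambda_{(1)})\le4$.
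\end{cor}

\begin{proof}
In a frame $e_1,e_2,e_3$ the potential has weight $v_0=(\frac12I,\frac12\lambda)$, and the $i$th component of flux $a$ has weight $(\frac12I-e_ie_i^\top,\frac12\lambda_a)$. Let $v_i$ be the latter with $\lambda_{(i)}$ in place of $\lambda_a$. The programme maximises $\ip vv$ over the convex hull of $v_0,\dots,v_m$. Let $v^*$ be a maximiser. If $w>0$ then $\chi>0$, since otherwise scaling all the $w_i$ down would increase the objective. So $\chi\ge0$ in all cases.

Going through the fluxes in order of increasing coupling, choose $m$ independent ones with couplings $\lambda_{(1)},\dots,\lambda_{(m)}$. In any frame their coordinate matrix has a nonzero $m\times m$ minor, so they have nonzero coordinates along $m$ distinct axes. Hence $\Pi(y)$ contains $v^*$ up to a permutation of the axes, and $\kappa\ge\|v^*\|$.

In the Gram--Schmidt frame of the chosen fluxes, flux $a$ has a nonzero $i$th component only if $i\le m$ and $\lambda_a\ge\lambda_{(i)}$. As $\chi\ge0$, the first order conditions $\ip{v_i}{v^*}\le\|v^*\|^2$ give $\mu_y(v^*)\le\|v^*\|^2$. By \eqref{dual}, $\kappa=\|v^*\|$, and so $q=v^*$.

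The limit is isotropic exactly when $w_1=w_2=w_3$. If these are positive, then moving weight from one index to another shows that $\chi\lambda_{(i)}$ does not depend on $i$. Conversely, equal $\lambda_{(i)}$ give equal $w_i$, by symmetry and the uniqueness of $q$. Finally, if $v_0\in\Cone$, then it is the maximiser exactly when $\ip{v_i}{v_0}\le\ip{v_0}{v_0}$ for all $i$. This reads $\lambda(\lambda-\lambda_{(i)})\le4$.
\end{proof}

\begin{ex}\label{E:equal}
Let all fluxes have the coupling $\lambda-\sigma$, where $\lambda^2<2$ and $\lambda\sigma>4$. Then
\[
w_1=\dots=w_m=\frac wm\,,\qquad w=\frac{\lambda\sigma-4}{\sigma^2-4(1-1/m)}\,.
\]
For $m=1$ this is the anisotropic solution of \cite{KSW}, and for $m=3$ it is the isotropic solution of \cite{YWS}. Each attracts every expanding solution whose fluxes have the given rank $m$. \hfill$\square$
\end{ex}

\begin{ex}
Take $\lambda=2$ and three independent fluxes with couplings $-5.2$, $-5$ and $-4.8$, values drawn from the simulations in \cite{YWS}. The programme gives $(w_1,w_2,w_3)\approx(0.0959,0.0714,0.0470)$ and $\epsilon^*=4/7$. So Theorem \ref{T:flat} applies, although the potential alone would not inflate. For all expanding data the eigenvalues of $tK$ tend to $1.65$, $1.75$ and $1.85$, and $t\dot\phi\to1$. \hfill$\square$
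\end{ex}

\section{Asymptotic behaviour of the curved models}\label{S:curved}

Now let $n=3$, and let the solution be homogeneous on a Lie group of any Bianchi type except IX. We assume that the matter consists of
\begin{itemize}
\item a potential $V>0$, all of whose terms have $|\lambda_a|\le\lambda<\sqrt2$;
\item any number of Maxwell fields, with arbitrary couplings;
\item any number of isotropic species with $r_a\ge3/2$ (nonnegative pressure), with arbitrary couplings.
\end{itemize}

We recall the standard equations in a Fermi-propagated invariant frame \cite[Chapter 1]{WE}. The structure constants are encoded by a symmetric matrix $N$ and a vector $A$, with
\begin{equation}\label{NA}
\dot N=KN+NK-\theta N\,,\qquad\dot A=-KA\,,\qquad NA=0\,.
\end{equation}
The Ricci tensor $\Ric$ of the slices is a homogeneous quadratic function of $(N,A)$. In an eigenframe of $N$ with $A$ parallel to the first axis, its first diagonal entry and its trace are
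\begin{equation}\label{ricci}
\Ric_{11}=\tfrac12N_1^2-\tfrac12(N_2-N_3)^2-2|A|^2\,,\qquad
R=-\tfrac12\sum_iN_i^2+\sum_{i<j}N_iN_j-6|A|^2\,,
\end{equation}
and it is diagonal if $A=0$. Outside type IX the matrix $N$ is not definite, and $R\le0$. Equations \eqref{eqs} become
\begin{equation}\label{curvedeqs}
\begin{gathered}
\dot p=-\theta p+|y|^2u(y)-(\Ric,0)\,,\qquad\ip pp=|y|^2-R\,,\\
\dot y=B(p)y-\theta y+\mathcal O\big((|N|+|A|)|y|\big)\,.
\end{gathered}
\end{equation}
The error term consists of the curls in Maxwell's equations, and is absent for the other species.

\begin{thm}\label{T:curved}
Every initially expanding solution exists for all $t\ge0$ and has $|N|+|A|=\oh(H)$. Every limit point of $(x,\eta)=(p,y)/\theta$ is an equilibrium of the flat system \eqref{norm} whose hair is the least among all its rearrangements. Up to rotation, $x\to q/\tr q$ for one of the finitely many vectors $q$ of Proposition \ref{P:q}(b), and $\epsilon$ converges to a limit which is at most $\lambda^2/2$.
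\end{thm}

\begin{proof}
The appendix shows that the solution is global, that $\tau=\int\theta\dd t\to\infty$, and that
\begin{equation}\label{flatten}
V\ge\tfrac32H^2\ \text{ for large }t\,,\qquad|N|+|A|=\oh(H)\,.
\end{equation}
So $(x,\eta)$ is bounded, and it satisfies \eqref{norm} and the constraint up to errors $\oh(1)$. By Gronwall's inequality it is a precompact asymptotic pseudotrajectory of \eqref{norm}. The limit set $Z$ of such a curve is compact, connected and invariant, and the flow restricted to $Z$ has no attractor other than $Z$ itself \cite[Theorem 5.7 and Proposition 5.3]{Benaim}. Here an attractor is a nonempty, compact, invariant set which is asymptotically stable.

By \eqref{flatten}, each point of $Z$ has a nonzero potential. So Proposition \ref{P:gap} and Theorem \ref{T:flat} apply to every orbit in $Z$. Let $\kappa_0$ be the maximum of $\kappa(\eta)$ on $Z$, and define
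\[
Z_1=\{(x,\eta)\in Z:\kappa(\eta)=\kappa_0\}\,,\qquad Z_0=\{(x,\eta)\in Z:u(\eta)=\kappa_0\,x/|\eta|\}\,.
\]
The set $Z_1$ is invariant and open in $Z$, by Proposition \ref{P:q}(a) and because $\kappa$ takes finitely many values. The set $Z_0$ is compact. On it $\|u\|=\kappa_0$, so $Z_0\subset Z_1$ by Proposition \ref{P:q}(c).

We claim that a sequence in $Z_1$ approaches $Z_0$ if and only if the function $F$ of \eqref{lyap} tends to zero along it. Note that $q(\eta)$ stays in a compact set and has $\|q(\eta)\|=\kappa_0$. Suppose that the sequence approaches $Z_0$. Then $\|u\|\to\kappa_0$, so \eqref{face} and the reverse Cauchy--Schwarz inequality give $u-q(\eta)\to0$. Thus $x/|\eta|-q(\eta)/\kappa_0\to0$, and with Proposition \ref{P:c}(b) both terms of $F$ tend to zero. Conversely, if $F\to0$, then its first term gives $x/|\eta|-q(\eta)/\kappa_0\to0$ and its second gives $u-q(\eta)\to0$. This proves the claim.

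In particular $F=0$ on $Z_0$. There we have $u=q(\eta)$, $x=q(\eta)/\tr q(\eta)$ and $\eta=\eta^\circ$, so $Z_0$ consists of equilibria of least hair. By the proof of Theorem \ref{T:flat}, $F$ decreases to zero along each orbit in $Z_1$. The claim then shows that $Z_0$ is nonempty and Lyapunov stable, and that it attracts every point of its neighbourhood $Z_1$. So $Z_0$ is an attractor, and $Z=Z_0$.

As $Z$ is connected and $q(\eta)$ has finitely many values up to rotation, only one of these values occurs. The bound on $\epsilon$ is in Proposition \ref{P:gap}.
\end{proof}

\begin{ex}
Take one scalar, one exponential potential with $0\le\lambda<\sqrt2$, and one Maxwell field. The electric and magnetic parts have opposite couplings. Apply Corollary \ref{C:vec} to a limit point. If $\lambda_{(i)}\ge0$, then $\ip{v_i}q=\frac12-w_i-\frac12\lambda_{(i)}\chi<1<\kappa^2$, which forces $w_i=0$. So at most one $w_i$ is positive. Hence every expanding solution of type I--VIII approaches either isotropic inflation or the anisotropic solution of \cite{KSW}, which is the case $m=1$ of Example \ref{E:equal}. \hfill$\square$
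\end{ex}

\begin{rem}
The constant $\sqrt2$ cannot be increased. For an open Friedmann model (type V) with a single potential, the objective in Corollary \ref{C:iso} has derivative $\lambda^2/2-1$ with respect to the weight of the curvature, at weight zero. So the curvature keeps a positive share when $\lambda^2>2$. \hfill$\diamond$
\end{rem}

\section{Closing Remarks}

In an accelerating flat model, the final expansion rates depend on the initial data only through the linear algebra of the fluxes, and they are found by minimising the hair. Nonpositive spatial curvature adds no new final states when the slopes of the potential are below $\sqrt2$. In the curved case the fluxes are not conserved, and Theorem \ref{T:curved} does not say which of the finitely many states is reached from given data. We have also not treated type IX, or the non-accelerating anisotropic models with $\Delta\ge\kappa^2$, for which \eqref{decay} no longer controls the off-diagonal shear.

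\appendix

\section{Remaining steps in the proof of Theorem \ref{T:curved}}

The constraint and $R\le0$ give $3H^2\ge V>0$, so $H$ stays positive. In this appendix a prime denotes $\mathrm d/\mathrm ds$, where $\mathrm ds=H\dd t$. Put
\[
\Sigma=\frac KH-I\,,\quad\psi=\frac{\dot\phi}H\,,\quad\Omega_a=\frac{\rho_a}{3H^2}\,,\quad
\Omega=\sum_ar_a\Omega_a\,,\quad k=-\frac R{6H^2}\,,\quad U=1-\frac V{3H^2}\,.
\]
The constraint and the trace of the first equation in \eqref{curvedeqs} give
\[
U=\frac{|\psi|^2+|\Sigma|^2}6+\sum_{r_a>0}\Omega_a+k\,,\qquad
\epsilon=\frac{|\psi|^2+|\Sigma|^2}2+\Omega+k\,.
\]
Hence $U+|\psi|^2/3\le\epsilon\le3U<3$. So $H$ is nonincreasing, $p$ and $y$ are bounded, and $(N,A)$ solves a linear equation with bounded coefficients. The solution is therefore global, and $s\to\infty$ because $\dot H\ge-3H^2$.

Let $\Gamma=(\log(1-U))'$. Then $\Gamma\ge2\epsilon-\lambda|\psi|$, and completing the square in $|\psi|$ in two ways gives
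\begin{equation}\label{Gamma}
\Gamma\ge2U-\frac{3\lambda^2}8\,,\qquad
\Gamma\ge\epsilon-\frac{\lambda^2}2+\frac{|\Sigma|^2}2+\Omega+k\ge3U-1-k\,.
\end{equation}
The last step uses $r_a\ge3/2$ for the species outside $V$. By the first inequality, $\Gamma\ge1/4$ whenever $U\ge1/2$; a monotonicity of this kind was observed in \cite{HMT}. So $U\le1/2$ for large $s$, which is the first part of \eqref{flatten}. We consider only such $s$ from now on. Then $k\le1/2$, and the eigenvalues of the trace-free matrix $\Sigma$ are at most $\sqrt{2/3}\,|\Sigma|\le\sqrt2$ in modulus.

We will use the following observation twice.
\begin{enumerate}
\item[$(*)$] Let $f\ge0$ be continuous, and let $C,\gamma>0$. Suppose that for each $\delta>0$, at all sufficiently large times where $f>\delta$, there is a function $\Psi$ with $|\Psi|\le C$ such that $\log f+\Psi$ is locally Lipschitz with derivative at most $-\gamma$ almost everywhere. Then $f\to0$.
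\end{enumerate}
Indeed, every late excursion of $f$ above $\delta$ must end, and one that starts from $\delta$ stays below $\delta\e^{2C}$.

Order the eigenvalues of $N$ so that $|N_1|\le|N_2|\le|N_3|$. We bound in turn the product of all three, the product of the last two, and the last one.

\medskip\noindent\emph{Step 1: $\det N=\oh(H^3)$.}
If $\det N\ne0$, then \eqref{NA} and \eqref{Gamma} give
\[
\Big(\log\frac{|\det N|^{1/3}}{H(1-U)}\Big)'=\epsilon-1-\Gamma\le\frac{\lambda^2}2-1<0\,.
\]

\medskip\noindent\emph{Step 2: $A=\oh(H)$ and $N_2N_3=\oh(H^2)$.}
We first find a function $w>0$ with $|A|^2+|N_2N_3|\le Cw^2$, and a unit vector $e$, such that
\begin{equation}\label{we}
\dot w=-K_{ee}w\,,\qquad\dot e=-(Ke-K_{ee}e)+\oh(H)\,,\qquad\Ric_{ee}\le\oh(H^2)
\end{equation}
as $s\to\infty$ through times with $w>\delta H$. Here $K_{ee}=(Ke,e)$, and $\delta>0$ is arbitrary.

Suppose that $\det N=0$. Choose a nonzero solution of $\dot\omega=-K\omega$ with $N\omega=0$ initially, taking $\omega=A$ if $A\ne0$. By \eqref{NA} we have $N=LN(0)L^\top/\det L$ and $\omega=L^{-\top}\omega(0)$, where $\dot L=KL$ and $L(0)=I$. So $N\omega=0$ for all time, and the cofactor matrix of $N$ is a constant multiple of $\omega\omega^\top$. By \eqref{ricci}, the pair $w=|\omega|$, $e=\omega/w$ satisfies \eqref{we} without error terms.

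Suppose that $\det N\ne0$, which is type VIII. Then $A=0$, and up to a common sign the eigenvalues are $-b_1,b_2,b_3$ with all $b_i>0$. We have
\[
b_1^2+(b_2-b_3)^2+2b_1(b_2+b_3)=-2R\le12H^2\,,
\]
so $|N_3|-|N_2|\le\sqrt{12}\,H$. Take $w=|N_2N_3|^{1/2}$. Where $w>\delta H$, it follows that $|N_2|/H$ is bounded below, while $N_1=\oh(H)$ by Step 1. So $N_1$ is a simple eigenvalue, and we let $e=e_1$ be its unit eigenvector. Perturbation theory applied to \eqref{NA} gives, for any simple eigenvalue,
\begin{equation}\label{pert}
\dot N_i=(2K_{ii}-\theta)N_i\,,\qquad\dot e_i=\sum_{j\ne i}\frac{N_i+N_j}{N_i-N_j}K_{ij}\,e_j\,.
\end{equation}
Together with $w^2=|\det N/N_1|$ and $\Ric_{ee}\le N_1^2/2$, this gives \eqref{we}.

Now let $\Theta=\theta-K_{ee}$, so that $2-\sqrt2\le\Theta/H\le2+\sqrt2$. By \eqref{udef}, the matrix part $S$ of $|y|^2u$ has $\tr S-S_{ee}=\sum_a|y_a|^2(1-(M_a)_{ee})\le|y|^2$. Let $K_\perp$ be the compression of $K$ to $e^\perp$. Then \eqref{curvedeqs} and \eqref{we} give
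\begin{align*}
\dot\Theta&\le-\theta\Theta+|y|^2-R+2|Ke-K_{ee}e|^2+\oh(H^2)\\
&=K_{ee}\Theta-|K_\perp|^2-|\dot\phi|^2+\oh(H^2)\,.
\end{align*}
Since $|K_\perp|^2\ge\Theta^2/2$, we obtain
\[
\frac{\mathrm d}{\mathrm dt}\log\frac{w\Theta}V\le-\frac\Theta2-\frac{|\dot\phi|^2}\Theta+\lambda|\dot\phi|+\oh(H)\le-\frac{2-\lambda^2}4\,\Theta+\oh(H)\,.
\]
Apply $(*)$ with $f=w/H$ and $\Psi=\log(\Theta H/V)$.

\medskip\noindent\emph{Step 3: $N_3=\oh(H)$.}
By Step 2, $A$, $N_1$ and $N_2$ are $\oh(H)$, and \eqref{ricci} gives $N_3^2/H^2=12k+\oh(1)$. Consider large times with $|N_3|>\delta H$. Then $N_3$ is simple, and we now let $e$ be its unit eigenvector. From \eqref{ricci} we get $\Ric=N_3^2(ee^\top-\frac12I)+\oh(H^2)$. So \eqref{pert} and \eqref{curvedeqs} give
\begin{gather*}
(\log(|N_3|/H))'=\epsilon-1+2\Sigma_{ee}\,,\qquad e'=\Sigma e-\Sigma_{ee}e+\oh(1)\,,\\
\Sigma'=(\epsilon-3)\Sigma+\pi/H^2-12k\big(ee^\top-\tfrac13I\big)+\oh(1)\,.
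\end{gather*}
Only Maxwell species contribute to $\pi$, each by $|y_a|^2(M_a-\frac23I)\le\frac13|y_a|^2I$. Hence $\pi/H^2\le\Omega I$.

Let $1+\zeta$ be the largest eigenvalue of $\Sigma+ee^\top$, and let $v$ be a corresponding unit eigenvector. Put $\alpha=(v,e)^2$ and $z=\Sigma_{vv}$. Then
\[
\zeta\ge\Sigma_{ee}\,,\qquad z=\zeta+1-\alpha\,,\qquad(v,\Sigma e)=\zeta\,(v,e)\,.
\]
The function $\zeta$ is locally Lipschitz. Almost everywhere,
\[
\zeta'=(\Sigma'v,v)+2(v,e)(v,e')=(\Sigma'v,v)+2\alpha(\zeta-\Sigma_{ee})+\oh(1)\,.
\]
As $\alpha\le1$, this yields
\begin{equation}\label{zeta}
2\Sigma_{ee}+\zeta'\le(\epsilon-1)z+\Omega+k(4-12\alpha)-2(1-\alpha)+\oh(1)\,.
\end{equation}

Write $b_+=\max(b,0)$ and $\nu=(U-\frac13)_+$. We claim that almost everywhere
\begin{equation}\label{almost}
\Big(\log\frac{|N_3|}{H(1-U)}+\zeta_+\Big)'\le\frac{\lambda^2}2-1+3\nu^2-k+\oh(1)\,.
\end{equation}
By \eqref{Gamma}, the left side is at most
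\[
\frac{\lambda^2}2-1-\frac{|\Sigma|^2}2-\Omega-k+2\Sigma_{ee}+(\zeta_+)'\,.
\]
Where $\zeta\le0$, we have $\Sigma_{ee}\le0$ and $(\zeta_+)'=0$ almost everywhere, so \eqref{almost} holds. Where $\zeta>0$, we have $z>0$, and we insert \eqref{zeta}. Since $\epsilon-1\le3\nu$ and $|\Sigma|^2\ge\frac32z^2$,
\[
(\epsilon-1)z-\tfrac12|\Sigma|^2\le3\nu z-\tfrac34z^2\le3\nu^2\,.
\]
Also $k(4-12\alpha)-2(1-\alpha)\le0$, because this expression is affine in $\alpha$ and equals $4k-2$ and $-8k$ at the endpoints. This proves \eqref{almost}.

Finally, let $\Phi=\int_0^U(b-\frac13)_+(1-b)^{-1}\dd b$. By the last inequality in \eqref{Gamma},
\[
\Phi'=-\nu\Gamma\le-3\nu^2+k\,.
\]
Add this to \eqref{almost}, and apply $(*)$ with $f=|N_3|/H$ and $\Psi=-\log(1-U)+\zeta_+ +\Phi$. We obtain $N_3=\oh(H)$, which completes the proof of \eqref{flatten}. \hfill$\square$

\end{document}
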